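# Strong Bisimulation for Control Operators by Swapping Linear Contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kesner, Bonelli and Viso that structural equivalence in the ΛM-calculus is a strong bisimulation for meaningful reduction. The proof has two ingredients: (1) all axioms but one are instances of a single law, the exchange of two independent linear contexts, and (2) this law commutes with every reduction rule on arbitrary objects, by one argument that involves no normalisation. The statement printed in 2019 is false, as a one-line example shows. We prove the theorem with the correction made in its authors' revised version, where linear replacements are fired during normalisation. We then deduce the 2019 statement, with its original definitions, for objects without pending linear replacements, and show that this hypothesis cannot be dropped for either object.

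**Keywords.** Lambda-mu calculus, explicit substitutions, strong bisimulation.

## 1 Introduction

A structural equivalence identifies programs that differ only in the order in which independent constructions are written. One expects such programs to match each other step by step. A symmetric relation $\simeq$ with this property is a *strong bisimulation*: whenever $o\simeq p$ and $o\rightsquigarrow o'$, there is a step $p\rightsquigarrow p'$ with $o'\simeq p'$.

**σ-Equivalence.** Regnier's σ-equivalence [11] permutes redexes of λ-terms. It is not a strong bisimulation, but it gives rise to one once β is split into a rule that creates an explicit substitution and a rule that executes it [1, 2]. Laurent [8] extended σ-equivalence to Parigot's λμ-calculus [10]. Kesner, Bonelli and Viso [7] then introduced the ΛM-calculus, in which the μ-rule is split too, by means of *explicit replacements*. Their equivalence is defined on the normal forms of the administrative rules. A *meaningful* step executes an explicit substitution or a non-linear explicit replacement, and then renormalises. Their main theorem says that the equivalence is a strong bisimulation for these steps.

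**The Statement.** In [7], the execution of a linear replacement on a named term is an axiom of the equivalence. It equates
$$[\beta]\,x[x\backslash y]\qquad\text{and}\qquad([\alpha]\lambda x.x)[\![\alpha\backslash^{\beta}y]\!].$$
The first command has a meaningful step and the second has none (Ex. 10), so the theorem cannot be proved as printed. In the revised version [4], the same authors make this axiom an administrative rule, and call the resulting normal forms *plain*. We prove the theorem in that form, for all untyped objects, and then return to the definitions of [7].

**Towards a Shorter Proof.** The proof in [7] is long because it interleaves substitution with normalisation. It shows, axiom by axiom, that equivalence survives normalisation after plugging into a context, after substitution and after replacement. Two more inductions treat equivalent arguments of these operations, and a last one analyses the overlaps between axioms and redexes.

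We separate the two concerns. We enlarge the permutation axioms to the law
$$\mathtt G\langle\mathtt H\langle q\rangle\rangle\;\leftrightarrow\;\mathtt H\langle\mathtt G\langle q\rangle\rangle$$
for independent linear contexts $\mathtt G,\mathtt H$, and we use it on all objects, normal or not. A reduction step edits $\mathtt G$, $\mathtt H$ and $q$ in place, so the law keeps its shape whichever rule is fired. Thus one lemma handles administrative and meaningful steps together. It remains to derive the law from the axioms on plain forms, and to normalise both sides of the axiom θ. Each takes one short calculation.

**Contributions.**

1. A proof of strong bisimulation on plain forms (Thm. 9) from three lemmas (Lem. 6–8). We use no result of [4, 7]. Even the existence and uniqueness of plain forms, which the statement presupposes, is proved here.
2. The corrected theorem for the syntax, equivalence and reduction of [7] (Thm. 13), with two counterexamples that delimit it (Ex. 10 and 14).

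**Structure of the Paper.** Sec. 2 recalls the calculus. Sec. 3 introduces swaps and shows that they commute with reduction. Sec. 4 relates them to structural equivalence, and Sec. 5 proves the theorem. Sec. 6 treats the original formulation. Sec. 7 concludes and discusses related work. Routine proofs are in the Appendix.

## 2 The ΛM-calculus

**Syntax.** Given variables $x,y,\dots$ and names $\alpha,\beta,\dots$, together called **symbols**, the **objects** $o,p,q$ are:
$$
\begin{array}{lrcl}
\textbf{Terms}& t,u&::=&x\mid t\,u\mid\lambda x.t\mid\mu\alpha.c\mid t[x\backslash u]\\
\textbf{Commands}& c&::=&[\alpha]t\mid c[\![\alpha\backslash^{\beta}s]\!]\\
\textbf{Stacks}& s&::=&t_1\cdot\ldots\cdot t_n\qquad(n\ge1)
\end{array}
$$
We call $[\alpha]t$ a **naming**. The **explicit substitution** $t[x\backslash u]$ binds $x$ in $t$. The **explicit replacement** $c[\![\alpha\backslash^{\beta}s]\!]$ binds $\alpha$ in $c$ and carries an occurrence of $\beta$. We write $t::s$ for $t\,t_1\cdots t_n$, and $s'\cdot s$ for concatenation.

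Objects are trees, taken up to renaming of bound symbols. We choose bound symbols pairwise distinct and distinct from the free ones, so a bound symbol occurs only in the scope of its binder. We write $\mathtt O\langle q\rangle$ for the result of filling the hole of an arbitrary context $\mathtt O$ with $q$.

**Linear Contexts.** The **frames** are the contexts
$$\Box\,u\qquad\lambda x.\Box\qquad\mu\alpha.\Box\qquad\Box[x\backslash u]\qquad[\alpha]\Box\qquad\Box[\![\alpha\backslash^{\beta}s]\!].$$
The term $u$ and the terms of $s$ are the **arguments** of their frame. The **depth** of a node is the number of arguments that contain it. A **linear context** is a well-sorted composite of zero or more frames, so its hole has depth $0$. We use $\mathtt T$ for linear contexts from terms to terms, $\mathtt K$ for linear contexts from commands to commands, and $\mathtt L$ for composites of frames $\Box[x\backslash u]$.

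**Semantics.** Substitution $o\{x\backslash u\}$ is as usual. The **replacement** $\sigma=\{\!\{\alpha\backslash^{\beta}s\}\!\}$ avoids capture and commutes with all constructors, except that
$$([\alpha]t)\sigma=[\beta](t\sigma::s),\qquad (c[\![\gamma\backslash^{\alpha}s']\!])\sigma=c\sigma[\![\gamma\backslash^{\beta}s'\sigma\cdot s]\!].$$
The following rules apply in any context, with $\beta$ fresh in $\mathsf M$:
$$
\begin{array}{rclrcl}
\mathtt L\langle\lambda x.t\rangle\,u&\to_{\mathsf B}&\mathtt L\langle t[x\backslash u]\rangle&\qquad t[x\backslash u]&\to_{\mathsf S}&t\{x\backslash u\}\\
\mathtt L\langle\mu\alpha.c\rangle\,u&\to_{\mathsf M}&\mathtt L\langle\mu\beta.c[\![\alpha\backslash^{\beta}u]\!]\rangle&\qquad c[\![\alpha\backslash^{\beta}s]\!]&\to_{\mathsf R}&c\{\!\{\alpha\backslash^{\beta}s\}\!\}
\end{array}
$$

**Definition 1.** The explicit replacement $c[\![\alpha\backslash^{\beta}s]\!]$ is **linear** if $\alpha$ has exactly one occurrence in $c$ and this occurrence has depth $0$ in $c$. Rule $\mathsf R$ is written $\mathsf R^\circ$ on linear replacements and $\mathsf R^\bullet$ on the others. An $\mathsf R^\circ$-step is called $\mathsf N$ if $\alpha$ is carried by a naming, and $\mathsf C$ if it is carried by an explicit replacement. The **plain steps** are $\mathsf B$, $\mathsf M$ and $\mathsf R^\circ$. Their normal forms are the **plain forms**.

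**Steps as Local Edits.** Unfolding the definitions, a step deletes one frame, its **source**, and rewrites some nodes below it, its **targets**. Nothing else changes.

| Rule | Source | Targets | A target becomes |
|---|---|---|---|
| $\mathsf B$ | $\Box\,u$ | the frame $\lambda x.\Box$ under $\mathtt L$ | $\Box[x\backslash u]$ |
| $\mathsf M$ | $\Box\,u$ | the frame $\mu\alpha.\Box$ under $\mathtt L$ | $\mu\beta.\Box[\![\alpha\backslash^{\beta}u]\!]$ |
| $\mathsf S$ | $\Box[x\backslash u]$ | all occurrences of $x$ | $u$ |
| $\mathsf R$ | $\Box[\![\alpha\backslash^{\beta}s]\!]$ | all frames $[\alpha]\Box$ | $[\beta](\Box::s)$ |
| | | and all frames $\Box[\![\gamma\backslash^{\alpha}s']\!]$ | $\Box[\![\gamma\backslash^{\beta}s'\cdot s]\!]$ |

No target lies in an argument of its own source. A plain step has exactly one target, at the depth of the source, and it moves the arguments of the source there (for $\mathsf R^\circ$, also the name $\beta$). Hence:

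> (∗) A plain step neither copies nor erases an argument. It preserves depths, and it does not change which of the surviving explicit replacements are linear.

**Lemma 2.** *Plain reduction is terminating and confluent.*

*Proof.* See App. A. ∎

**Definition 3.** Let $\mathcal P(o)$ be the plain form of $o$. For plain $o$, **meaningful reduction** is given by $o\rightsquigarrow\mathcal P(o_1)$ whenever $o\to_{\mathsf S}o_1$ or $o\to_{\mathsf R^\bullet}o_1$.

## 3 Structural Equivalence for ΛM

Two linear contexts are **independent** if no symbol bound by a frame of one occurs in the other.

**Definition 4.** Consider the axioms
$$
\begin{array}{rcll}
\mathtt T\langle t\rangle[x\backslash u]&\simeq&\mathtt T\langle t[x\backslash u]\rangle&(\mathtt{exsubs})\\
\mathtt K\langle c\rangle[\![\alpha\backslash^{\beta}s]\!]&\simeq&\mathtt K\langle c[\![\alpha\backslash^{\beta}s]\!]\rangle&(\mathtt{exrepl})\\
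{[\beta]}\mu\alpha.\mathtt K\langle c\rangle&\simeq&\mathtt K\langle[\beta]\mu\alpha.c\rangle&(\mathtt{exren})\\
{[\alpha']}\lambda x.\mu\alpha.[\beta']\lambda y.\mu\beta.c&\simeq&[\beta']\lambda y.\mu\beta.[\alpha']\lambda x.\mu\alpha.c&(\mathtt{ppop})\\
\mu\alpha.[\alpha]t&\simeq&t&(\theta)
\end{array}
$$
In the first four, the two contexts being exchanged must be independent; these are the usual conditions against capture. In θ, the name $\alpha$ must not occur in $t$. **Structural equivalence** $o\simeq p$ holds if $o$ and $p$ are joined by a chain of *plain* forms in which each link applies one axiom, in either direction, in some context.

**Definition 5.** A **swap** relates arbitrary objects
$$\mathtt O\langle\mathtt G\langle\mathtt H\langle q\rangle\rangle\rangle\quad\text{and}\quad\mathtt O\langle\mathtt H\langle\mathtt G\langle q\rangle\rangle\rangle,$$
where $\mathtt G,\mathtt H$ are independent linear contexts and either

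- both go from commands to commands (a **command swap**), or
- both go from terms to terms and one of them is a frame $\Box[x\backslash u]$ (a **term swap**).

A **θ-link** relates arbitrary objects $\mathtt O\langle\mu\alpha.[\alpha]t\rangle$ and $\mathtt O\langle t\rangle$, where $\alpha$ does not occur in $t$. Let $\equiv$ be the equivalence generated by swaps, and $\approx$ the one generated by swaps and θ-links.

The first four axioms are swaps, so $o\simeq p$ implies $o\approx p$.

**Lemma 6 (Simulation).**

1. *The relation $\equiv$ is a strong bisimulation for each of $\mathsf B,\mathsf M,\mathsf S,\mathsf R^\circ,\mathsf R^\bullet$. In particular, swaps preserve plainness.*
2. *The relation $\approx$ is a strong bisimulation for each of $\mathsf S,\mathsf R^\circ,\mathsf R^\bullet$.*

*Proof.* By induction on the length of a chain, it suffices to match a step across one link, with reducts related by $\equiv$, resp. $\approx$.

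(1) Let $o=\mathtt O\langle\mathtt G\langle\mathtt H\langle q\rangle\rangle\rangle$ and $p=\mathtt O\langle\mathtt H\langle\mathtt G\langle q\rangle\rangle\rangle$. Both consist of the four *pieces* $\mathtt O,\mathtt G,\mathtt H,q$, so we may identify their nodes.

*The redexes are the same, with the same targets.* By linearity each node has the same depth in $o$ and $p$, and by independence each binder binds the same occurrences. This settles $\mathsf S$, $\mathsf R^\circ$ and $\mathsf R^\bullet$. A $\mathsf B$- or $\mathsf M$-redex is an application joined to an abstraction by a path $\mathtt L$ of explicit substitutions. A term swap only moves an explicit substitution, so it neither creates nor destroys such a pair. In a command swap the pieces meet at commands, so the whole path lies in one piece.

Moreover, no redex has its source in one of $\mathtt G,\mathtt H$ and a target in the other. For $\mathsf S$ and $\mathsf R$ this is independence. For $\mathsf B$ and $\mathsf M$ we have just seen it for command swaps, and in a term swap the path cannot enter or leave the argument of $\Box[x\backslash u]$.

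*The reducts are related.* Fire the same redex in $o$ and $p$, obtaining $o'$ and $p'$. Suppose first that the hole of $\mathtt O$ lies in an argument of the source. The step places $n\ge0$ unchanged copies of that argument, so $o'$ and $p'$ differ by $n$ swaps.

Otherwise the source lies, with its arguments, within one piece. The step then edits each piece in the same way on both sides:
$$o'=\mathtt O'\langle\mathtt G'\langle\mathtt H'\langle q'\rangle\rangle\rangle,\qquad p'=\mathtt O'\langle\mathtt H'\langle\mathtt G'\langle q'\rangle\rangle\rangle.$$
By the table, apart from edits inside its arguments, a frame is kept or is replaced by a possibly empty linear context of the same sorts. So $\mathtt G',\mathtt H'$ are linear and have the sorts of $\mathtt G,\mathtt H$. In a term swap, the frame $\Box[x\backslash u]$ becomes some $\Box[x\backslash u']$, or else it is deleted and $o'=p'$.

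It remains to check independence. The context $\mathtt H$ can acquire symbols only if it contains a target. These symbols are fresh or come from the source, which then lies in $\mathtt O$ or $\mathtt H$, where no symbol bound by $\mathtt G$ occurs. The frames of $\mathtt G'$ bind only symbols bound by $\mathtt G$, and possibly a fresh name that occurs in $\mathtt G'$ alone. Hence none of these symbols occurs in $\mathtt H'$, and symmetrically. Thus $o'\equiv p'$.

(2) By (1), only θ-links need attention. The two extra nodes of $\mathtt O\langle\mu\alpha.[\alpha]t\rangle$ are neither sources nor targets of $\mathsf S$ or $\mathsf R$. They affect neither depths nor the occurrences of other symbols. So both sides have the same $\mathsf S$-, $\mathsf R^\circ$- and $\mathsf R^\bullet$-redexes. As above, the reducts either differ by $n\geq 0$ copies of the link, or are $\mathtt O'\langle\mu\alpha.[\alpha]t'\rangle$ and $\mathtt O'\langle t'\rangle$. Here $\alpha$ does not occur in $t'$, since it occurs neither in $t$ nor in the source. ∎

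## 4 Two Correspondence Results

We now show that normalisation maps $\equiv$, and then $\approx$, into $\simeq$. Meaningful steps play no part in this section.

**Lemma 7 (Correspondence I).** *If $o\equiv p$, then $\mathcal P(o)\simeq\mathcal P(p)$.*

*Proof.* By Lem. 6(1), the reduction from $o$ to $\mathcal P(o)$ is matched by one from $p$ to a plain form. So $\mathcal P(o)\equiv\mathcal P(p)$, and every object in this chain is plain. It therefore suffices to derive a single swap between plain forms. A term swap is `exsubs`, so consider a command swap of $\mathtt G$ and $\mathtt H$.

A linear context from commands to commands is a composite of *blocks*
$$\Box[\![\alpha\backslash^{\beta}s]\!]\qquad\text{and}\qquad[\alpha]\mathtt F_1\langle\cdots\mathtt F_n\langle\mu\beta.\Box\rangle\cdots\rangle\quad(n\ge0),$$
where the $\mathtt F_i$ are frames from terms to terms. In a plain form no $\mathtt F_i$ is an application, since the innermost one would be the source of a $\mathsf B$- or $\mathsf M$-redex. Hence inserting $\mu\gamma.[\gamma]$, with $\gamma$ fresh, between consecutive $\mathtt F_i$ preserves plainness. Doing so on both sides by θ, we may assume $n\le1$ in every block.

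Now $\mathtt G$ and $\mathtt H$ can be exchanged by repeatedly swapping two adjacent blocks, one from each. Swaps preserve plainness, so we may assume that $\mathtt G$ and $\mathtt H$ are blocks. If one is an explicit replacement, the swap is `exrepl`. If one has $n=0$, it is `exren`. If in both $\mathtt F_1$ is a λ-abstraction, it is `ppop`. Otherwise, up to symmetry, $\mathtt G=[\alpha](\mu\beta.\Box)[x\backslash u]$ and $\mathtt H=[\gamma]\mathtt F\langle\mu\delta.\Box\rangle$, and
$$
\begin{array}{rcll}
\mathtt G\langle\mathtt H\langle c\rangle\rangle&\simeq&[\alpha]\mu\beta.[\gamma]\mathtt F\langle(\mu\delta.c)[x\backslash u]\rangle&(\mathtt{exsubs})\\
&\simeq&[\gamma]\mathtt F\langle(\mu\delta.[\alpha]\mu\beta.c)[x\backslash u]\rangle&(\mathtt{exren})\\
&\simeq&\mathtt H\langle\mathtt G\langle c\rangle\rangle&(\mathtt{exsubs}).
\end{array}
$$
These three links are swaps, so they too preserve the plainness of the surrounding object. ∎

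**Lemma 8 (Correspondence II).** *If $o\approx p$, then $\mathcal P(o)\simeq\mathcal P(p)$.*

*Proof.* By Lem. 7 it suffices to treat a θ-link $o=\mathtt O\langle\mu\alpha.[\alpha]t\rangle$, $p=\mathtt O\langle t\rangle$. We use well-founded induction on $o$ along plain reduction.

Suppose that $\mathtt O=\mathtt O_1\langle\mathtt L\langle\Box\rangle\,u\rangle$. Then
$$o\to_{\mathsf M}\mathtt O_1\langle\mathtt L\langle\mu\beta.([\alpha]t)[\![\alpha\backslash^{\beta}u]\!]\rangle\rangle\to_{\mathsf N}\mathtt O_1\langle\mathtt L\langle\mu\beta.[\beta]\,t\,u\rangle\rangle.$$
The last object is θ-linked to $p_1=\mathtt O_1\langle\mathtt L\langle t\,u\rangle\rangle$, and $p_1\equiv p$ by term swaps. The induction hypothesis and Lem. 7 give $\mathcal P(o)\simeq\mathcal P(p_1)\simeq\mathcal P(p)$.

Otherwise no $\mathsf B$- or $\mathsf M$-redex of $o$ or $p$ has its source in $\mathtt O$ and its target outside $\mathtt O$. So $o$ and $p$ have the same $\mathsf B$- and $\mathsf M$-redexes and, as seen in Lem. 6(2), the same $\mathsf R^\circ$-redexes. If there are none, both are plain and $o\simeq p$ by θ. If there is one, fire it on both sides. By (∗) the link is neither copied nor erased, so the reducts are again θ-linked and the induction hypothesis applies. ∎

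## 5 The Strong Bisimulation Result

**Theorem 9 (Strong Bisimulation).** *If $o\simeq p$ and $o\rightsquigarrow o'$, then there is $p'$ such that $p\rightsquigarrow p'$ and $o'\simeq p'$.*

*Proof.* Let $o\to_X o_1$ with $X\in\{\mathsf S,\mathsf R^\bullet\}$ and $o'=\mathcal P(o_1)$. Since $o\approx p$, Lem. 6(2) gives $p\to_X p_1$ with $o_1\approx p_1$. Put $p'=\mathcal P(p_1)$. Then $p\rightsquigarrow p'$, and $o'\simeq p'$ by Lem. 8. ∎

The matching step uses the same rule. Also, $\approx$ and $\simeq$ agree on plain forms by Lem. 8, so it does not matter whether the chains of Def. 4 are required to stay plain.

## 6 The Original Formulation

**Canonical Forms.** In [7] a stack may also be the empty stack $\#$. The frame $\Box[\![\gamma\backslash^{\alpha}\#]\!]$ is called a **renaming**. In the reductions that concern us it is never a source. As a target of $\Box[\![\alpha\backslash^{\beta}s]\!]$, it becomes
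$$\Box[\![\gamma\backslash^{\delta}s]\!][\![\delta\backslash^{\beta}\#]\!]\qquad(\delta\text{ fresh}).$$
An $\mathsf R^\circ$-step whose target is a renaming is called $\mathsf W$ rather than $\mathsf C$. Property (∗) still holds.

An object is **canonical** if it has no $\mathsf B$-, $\mathsf M$-, $\mathsf C$- or $\mathsf W$-redex. Thus the plain forms are the canonical forms without $\mathsf N$-redexes. We write $\mathcal C(o)$ for the normal form of $o$ under these four rules; nothing below depends on its uniqueness. For canonical $o$, put $o\rightsquigarrow_c\mathcal C(o_1)$ whenever $o\to_{\mathsf S}o_1$ or $o\to_{\mathsf R^\bullet}o_1$.

The equivalence $\simeq_c$ is defined as in Def. 4, with chains of canonical forms. Its axioms are `exsubs`, `exrepl` (renamings included), `ppop`, θ and
$$
\begin{array}{rcll}
([\alpha]t)[\![\alpha\backslash^{\beta}s]\!]&\simeq_c&[\beta]\,\mathcal C(t::s)&(\mathtt{lin})\quad\alpha\text{ not in }t,\ s\ne\#\\
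{[\beta]}\mu\alpha.c&\simeq_c&c[\![\alpha\backslash^{\beta}\#]\!]&(\rho)
\end{array}
$$
The theorem printed in [7] asserts that $\simeq_c$ is a strong bisimulation for $\rightsquigarrow_c$.

**Example 10.** Let $o=[\beta]\,x[x\backslash y]$ and $p=([\alpha]\lambda x.x)[\![\alpha\backslash^{\beta}y]\!]$. Both are canonical, and $o\simeq_c p$ by `lin`. We have $o\rightsquigarrow_c[\beta]y$. The only redex of $p$ is an $\mathsf N$-redex, so $p$ has no $\rightsquigarrow_c$-step.

**Unfolding Renamings.** Let $\overline o$ be obtained from $o$ by turning every $c[\![\alpha\backslash^{\beta}\#]\!]$ into $[\beta]\mu\alpha.c$, and put $\mathcal Q(o)=\mathcal P(\overline o)$. The next two lemmas, proved in App. B, translate between the two settings.

**Lemma 11.** *The objects $o$ and $\overline o$ have the same redexes for each of $\mathsf B,\mathsf M,\mathsf S,\mathsf R^\circ,\mathsf R^\bullet$. If firing one of them gives $o_1$ and $q$ respectively, then $q$ reduces to $\overline{o_1}$ by plain steps. Consequently, plain reduction terminates in the presence of renamings and leaves $\mathcal Q$ unchanged.*

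**Lemma 12.** *For canonical $o$ and $p$, we have $o\simeq_c p$ if and only if $\mathcal Q(o)\simeq\mathcal Q(p)$.*

**Theorem 13 (Strong Bisimulation, Original Syntax).**

1. *Every canonical form is $\simeq_c$-equivalent to each of its plain normal forms.*
2. *Let $o,p$ be canonical forms without $\mathsf N$-redexes. If $o\simeq_c p$ and $o\rightsquigarrow_c o'$, then there is $p'$ such that $p\rightsquigarrow_c p'$ and $o'\simeq_c p'$.*

*Proof.* (1) The two objects have the same image under $\mathcal Q$, so Lem. 12 applies.

(2) The objects $\overline o$ and $\overline p$ are plain by Lem. 11, so $\overline o\simeq\overline p$ by Lem. 12. By Lem. 11, $\overline o\rightsquigarrow\mathcal Q(o')$. Thm. 9 gives $\overline p\rightsquigarrow q$ with $\mathcal Q(o')\simeq q$. By Lem. 11 again, $q=\mathcal Q(p')$ for some $p\rightsquigarrow_c p'$. Lem. 12 yields $o'\simeq_c p'$. ∎

In (2), the chain from $o$ to $p$ may pass through arbitrary canonical forms. Together, the two items show that the unchanged relation $\simeq_c$ is a strong bisimulation on *all* canonical forms, provided each meaningful step is preceded by plain normalisation.

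Ex. 10 shows that the hypothesis on $p$ is needed. So is the one on $o$.

**Example 14.** By `lin`,
$$o=\big([\alpha]\mu\gamma.([\delta]x)[\![\varepsilon\backslash^{\gamma}y]\!]\big)[\![\alpha\backslash^{\beta}z]\!]\;\simeq_c\;[\beta]\mu\gamma'.([\delta]x)[\![\varepsilon\backslash^{\gamma'}y\cdot z]\!]=p,$$
and $p$ is plain. Erasing $y$ gives $o\rightsquigarrow_c o'$, where $\mathcal Q(o')=[\beta]\mu\gamma'.([\delta]x)[\![\gamma\backslash^{\gamma'}z]\!]$ has an $\mathsf R^\bullet$-redex. The only reduct of $p$ is $p'=[\beta]\mu\gamma'.[\delta]x$, which has no redex. By Lem. 12 and Thm. 9, $o'\not\simeq_c p'$.

## 7 Conclusion

The permutation axioms of ΛM are instances of one law that reduction preserves. Once this law is used on all objects, strong bisimulation needs no separate analysis of how each axiom interacts with substitution, replacement and normalisation.

The calculus, linear contexts and the equivalence are due to Kesner, Bonelli and Viso [7]. Firing linear replacements during normalisation, and trading ρ for permutations of renamings, are their revisions in [4]. We follow the account of these revisions in the introduction of [4], so Thm. 9 should be read with the definitions given here. Our detailed comparison of proofs is with [7] only.

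The closest precedent for Lem. 6 is in the appendix of the arXiv version of [7], where the permutations underlying `exsubs` and `exrepl` are shown to commute with administrative steps on arbitrary objects. The calculation for an applied θ-redex in Lem. 8, and the unfolding of renamings, also have counterparts there. What we add is the general command swap, its derivation from the axioms, and the uniform treatment of all rules on non-normal objects.

Depth is the box depth of proof-nets [5], and the view of steps as local edits comes from the same source. That independent constructions should commute is also suggested by the correspondence of Honda and Laurent [6] between polarized proof-nets and processes. Changing the axiomatisation to ease a strong bisimulation proof is a device also used by Barenbaum, Bonelli and Lerena [3], for a different classical calculus.

The proof of Lem. 6 matches redexes one to one across each link. This may be useful for the residual theory of $\rightsquigarrow$ proposed in [7].

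## A Appendix: Plain Forms

*Proof of Lem. 2. Termination.* Let $h(q)$ count the μ-abstractions and namings of depth $0$ in $q$. Give each application $t\,u$ the weight $h(t)$, and each $c[\![\alpha\backslash^{\beta}s]\!]$ the weight $|s|\,h(c)$, where $|s|$ is the length of $s$.

A plain step changes the weight of no node other than its source, its target and the nodes it creates. In $\mathsf M$ and $\mathsf N$, each argument of the source moves below a μ-abstraction or a naming, so the total weight decreases. In $\mathsf B$ and $\mathsf C$, the total weight does not increase and the number of nodes decreases.

*Confluence.* By Newman's lemma [9], a terminating and locally confluent relation is confluent. Two distinct plain redexes have distinct sources and distinct targets.

Suppose that neither source is the target of the other redex. Then neither step rewrites the source node, the target node or the path $\mathtt L$ of the other. By (∗), each redex survives the other step in exactly one copy, and both orders perform the same two edits.

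Otherwise the shared node is an explicit replacement, and the redexes are the two displayed in $\mathtt K\langle c[\![\gamma\backslash^{\alpha}s']\!]\rangle[\![\alpha\backslash^{\beta}s]\!]$. By linearity, $\alpha$ occurs in none of $\mathtt K,c,s'$. So both orders give $\mathtt K\langle c\{\!\{\gamma\backslash^{\beta}s'\cdot s\}\!\}\rangle$. ∎

## B Appendix: Canonical Forms

*Proof of Lem. 11.* Unfolding preserves depths and occurrences of names. Each new μ-abstraction lies directly under a naming, so it is not the target of an $\mathsf M$-redex. Hence the redexes are the same.

The edits agree except at a target $\Box[\![\gamma\backslash^{\alpha}\#]\!]$. Its unfolding $[\alpha]\mu\gamma.\Box$ is edited to $[\beta]((\mu\gamma.\Box)::\overline s)$. By $|s|$ steps $\mathsf M$ and $|s|-1$ steps $\mathsf C$, this reduces to $[\beta]\mu\delta.\Box[\![\gamma\backslash^{\delta}\overline s]\!]$, which is the unfolding of the edited renaming.

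Thus a plain step from $o$ to $o_1$ yields a non-empty plain reduction from $\overline o$ to $\overline{o_1}$. The last claim follows from Lem. 2. ∎

*Proof of Lem. 12.* (⇒) Consider one link between $o$ and $p$. For `lin`, one side is a plain reduct of the other, so $\mathcal Q(o)=\mathcal Q(p)$. For ρ, we have $\overline o=\overline p$. For the other axioms, $\overline o\approx\overline p$, because unfolding preserves linear contexts and their independence. Lem. 8 then applies.

(⇐) First, $\simeq$ is contained in $\simeq_c$. Indeed, `exren` follows by ρ, `exrepl` and ρ:
$$[\beta]\mu\alpha.\mathtt K\langle c\rangle\simeq_c\mathtt K\langle c\rangle[\![\alpha\backslash^{\beta}\#]\!]\simeq_c\mathtt K\langle c[\![\alpha\backslash^{\beta}\#]\!]\rangle\simeq_c\mathtt K\langle[\beta]\mu\alpha.c\rangle.$$
In the surrounding context, the two middle objects unfold to the outer ones, so they are plain by Lem. 11.

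It remains to show $o\simeq_c\mathcal Q(o)$ for canonical $o$. We use induction along plain reduction. If $o$ is plain, then $\mathcal Q(o)=\overline o$, and ρ unfolds the renamings one at a time. All intermediate objects unfold to $\overline o$, so they are plain.

Otherwise $o$ has an $\mathsf N$-redex, say $o=\mathtt O\langle\mathtt K\langle[\alpha]t\rangle[\![\alpha\backslash^{\beta}s]\!]\rangle$. Put
$$o_1=\mathtt O\langle\mathtt K\langle([\alpha]t)[\![\alpha\backslash^{\beta}s]\!]\rangle\rangle,\qquad o_2=\mathtt O\langle\mathtt K\langle[\beta]\,\mathcal C(t::s)\rangle\rangle.$$
The object $o_1$ is canonical. It differs from $o$ by a swap, and the argument in Lem. 6 that swaps preserve redexes and their targets applies verbatim with renamings.

The object $o_2$, which is a proper plain reduct of $o$, is canonical too. A $\mathsf B$-, $\mathsf M$-, $\mathsf C$- or $\mathsf W$-redex of $o_2$ cannot have its source in $\mathcal C(t::s)$, so the source would lie in $\mathtt O$ or $\mathtt K$. A $\mathsf B$- or $\mathsf M$-redex cannot cross a command, so it would already be a redex of $o$. An $\mathsf R^\circ$-source in $\mathtt O$ or $\mathtt K$ was already linear in $o$, by (∗). Since $o$ is canonical, its target there was a naming. The steps from $o$ to $o_2$ do not rewrite that node, so the redex is still of kind $\mathsf N$.

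Hence $o\simeq_c o_1\simeq_c o_2$ by `exrepl` and `lin`. The induction hypothesis gives $o_2\simeq_c\mathcal Q(o_2)=\mathcal Q(o)$. ∎
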